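\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\MM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\an}{\mathrm{an}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fl}{\mathrm{Fl}}
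\newcommand{\bs}{\backslash}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\ind}{c\text{-}Ind}

\begin{document}

\title[Toric ranks of Siegel modular varieties]{Toric ranks and homotopy types\\ of Siegel modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime and let $g\geq2$. For every open subgroup $H\subset\Sp_{2g}(\hat\Z)$, we compute the rational cohomology of the Berkovich space over $\C_p$ of the compactified Siegel modular variety of level $H$. This is the weight zero part of its \'etale cohomology, the analogue of the toric rank of a modular curve. It vanishes outside degrees $0$ and $g(g+1)/2$. In the latter degree it is the space of $H$-invariants in the tensor product of the Steinberg representation with the cohomology of arithmetic quotients of a quaternionic Bruhat--Tits building. At Iwahori level we determine the homotopy type: it is an iterated suspension of such a quotient. The proofs use no semistable models and no case of the local Langlands correspondence.
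\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $g\geq2$, and let $H\subset\Sp_{2g}(\hat\Z)$ be an open subgroup. Write $X_H$ for the connected Siegel modular variety of level $H$ over $\C_p$, of dimension $d=g(g+1)/2$, and $\overline X_H$ for a toroidal compactification. In this paper we compute the rational cohomology of the topological space $\overline X_H^{\an}$ for all $H$, and its homotopy type when the level at $p$ is Iwahori. By a theorem of Berkovich \cite{Be00}, this cohomology is the weight zero part of the $\ell$-adic cohomology of $\overline X_H$ at $p$. For a curve, its dimension in degree one is the toric rank of the Jacobian.

Our starting point is Helminck's work on modular curves \cite{He24}. For $g=1$, $p>3$ and $H=H_p\times H^p$, he shows that the toric rank is $(b-1)(s-1)$. Here $b$ is the number of $H_p$-orbits on $\mathbb P^1(\Q_p)$, and $s$ is the number of supersingular points of level $H^p$. The first factor is the dimension of the $H_p$-invariants in the Steinberg representation. The second is the reduced Betti number of a finite set attached to the quaternion algebra $D$ ramified at $p$ and $\infty$. We show that this product structure holds in every genus.

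Let $\St$ be the Steinberg representation of $\Sp_{2g}(\Q_p)$. Let $\mathbf J$ be the unitary group of the standard hermitian form on $D^g$. It is an inner form of $\Sp_{2g}$ which is compact at $\infty$ and split away from $p\infty$. The building $\mathcal B$ of $J=\mathbf J(\Q_p)$ has dimension $r=\lfloor g/2\rfloor$. For $N\geq3$ prime to $p$, the principal congruence subgroup $\Gamma(N)\subset\mathbf J(\Z[1/p])$ acts freely and cocompactly on $\mathcal B$. We set
\[
\Delta(N)=\Gamma(N)\bs\mathcal B,\qquad \mathcal H=\varinjlim_N H^r(\Delta(N),\Q).
\]
The space $\mathcal H$ is a smooth representation of $\prod_{\ell\ne p}\Sp_{2g}(\Z_\ell)$.

\begin{theorem}\label{thm:A}
For every prime $p$ and every open subgroup $H\subset\Sp_{2g}(\hat\Z)$, we have $H^i(\overline X_H^{\an},\Q)=0$ for $i\neq0,d$, and
\[
H^d(\overline X_H^{\an},\Q)\simeq(\St\otimes\mathcal H)^H.
\]
\end{theorem}

Corollary \ref{cor:betti} turns this into a closed formula for the Betti number. At Iwahori level we obtain more.

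\begin{theorem}\label{thm:B}
Let $H$ be the product of an Iwahori subgroup at $p$ and the principal congruence subgroup of level $N\geq3$ away from $p$. Then $\overline X_H^{\an}$ is homotopy equivalent to the $(d-r)$-fold suspension of $\Delta(N)$.
\end{theorem}

In particular, the integral homology of the arithmetic group $\Gamma(N)$, including its torsion, appears in the Berkovich space with a shift by $d-r$.

To prove Theorem \ref{thm:A}, we show that the reduced cohomology of the whole tower is a multiple of $\St$. The Hodge--Tate period map reduces this to the supersingular Rapoport--Zink tower. That tower is a space of sections of a vector bundle on the Fargues--Fontaine curve, with a prescribed similitude factor. If we allow this factor, or one of the sections, to tend to zero, we obtain fibrations in $\Q_p^m$-torsors over open discs. Such torsors have no compactly supported topological cohomology. This determines the restriction of the cohomology to two parabolic subgroups, and only the Steinberg representation has these restrictions.

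Theorem \ref{thm:B} then gives the multiplicity. The singularities of the Iwahori model are cones. We use this to show that the Berkovich space is equivalent to the poset of components of Kottwitz--Rapoport strata. This poset is a union of $d$-dimensional balls, one for each chamber of $\Delta(N)$, and we compute how they are glued.

\subsection{Connections to the literature}

The results of \cite{He24} rest on Weinstein's semistable models \cite{We16}. For Siegel varieties of Iwahori level, semistable models were constructed by de Jong \cite{dJ93} for $g=2$ and by Genestier \cite{Ge00} for $g=3$. Harris \cite{Ha12} used Berkovich spaces to study the weight zero cohomology coming from the boundary at primes of good reduction. Helm \cite{Helm} and van Hoften \cite{vH} found algebraic modular forms in the weight filtrations of $U(2)$ Shimura varieties and of paramodular threefolds. The appearance of the Steinberg representation in Theorem \ref{thm:A} is what the conjectural automorphic description of the cohomology predicts. Our proof is independent of that description, and in particular of Arthur's classification.

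Several of our tools adapt known ideas. Lemma \ref{lem:disc} is a form of Raynaud's theorem on $p$-group covers \cite{Ra90}. Removing one section at a time is the mirabolic method of Bernstein--Zelevinsky, Drinfeld and Laumon. The slices in Section \ref{sec:charts} are those of Kazhdan--Lusztig \cite{KL80}. The balls above come from total positivity \cite{HeL15,Wi07}, and the components of the strata were found by G\"ortz and Yu \cite{GY10,GY12}.

The following parts of the picture for modular curves are not obtained here:
\begin{itemize}
\item the homotopy type and the torsion in cohomology beyond Iwahori level;
\item the metric structure, and with it an analogue of the component group.
\end{itemize}

\subsection{Short outline of the paper}

Section \ref{sec:prelim} contains the topological tools and removes the boundary. In Section \ref{sec:tower} we show that the cohomology of the tower is a multiple of $\St$. In Section \ref{sec:iwahori} we prove Theorem \ref{thm:B}, deduce Theorem \ref{thm:A}, and compute the Betti numbers.

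\subsection{Notation}
\begin{itemize}
\item $C=\C_p$, with valuation ring $\cO_C$ and residue field $k=\overline{\mathbb F}_p$. We fix a compatible system of roots of unity in $C$.
\item Topological statements about analytic spaces and diamonds refer to their Berkovich spaces of rank one points. Cohomology is sheaf cohomology of these topological spaces, with coefficients in $\Q$ unless stated otherwise.
\item $G=\Sp_{2g}(\Q_p)$, with Borel subgroup $B$ and Iwahori subgroup $I$. Induction and Jacquet modules are unnormalized, and $\delta$ denotes a modulus character. A \emph{multiple} of a representation is a direct sum of copies of it.
\item For neat $H$, we take $\overline X_H$ with respect to a smooth projective cone decomposition as in \cite{La17}. In general, $\overline X_H$ is the quotient by $H$ of such a compactification, chosen equivariantly, at a principal level contained in $H$.
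\item $|\cP|$ is the order complex of a poset $\cP$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We first recall two ways of comparing spaces, one for compact spaces and one for compactly supported cohomology. We then show that the boundary does not affect our invariants.

\subsection{Shape equivalences}

Compact subsets of analytifications of $C$-varieties are metrizable and finite-dimensional \cite{Be90,HLP14}. A map $Y\to Y'$ of finite-dimensional compact metrizable spaces is an \emph{equivalence} if it is a shape equivalence \cite{MS82}. This means that $\Map(Y',T)\to\Map(Y,T)$ is a weak equivalence for every CW complex $T$. We say that $Y$ has \emph{trivial shape} if it is equivalent to a point. We use the following facts.
\begin{enumerate}
\item[(E1)] A surjection whose fibers have trivial shape is an equivalence \cite{Sh72}.
\item[(E2)] Let $Y'=Y\cup_AA'$ be a pushout with $A\subset Y$ closed. If $A\to Y$ is an equivalence, so is $A'\to Y'$. If $A\to A'$ is an equivalence, so is $Y\to Y'$. Indeed, $\Map(Y,T)\to\Map(A,T)$ is a fibration by Borsuk's homotopy extension theorem.
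\item[(E3)] Over any non-archimedean field, closed annuli are contractible. So is the generic fiber of a smooth formal scheme with connected special fiber \cite[Theorem 5.2]{Be99}.
\item[(E4)] Semialgebraic subsets of analytifications of quasi-projective varieties have the homotopy type of finite complexes \cite{HL16}. For them, being equivalent to a finite complex is the same as being homotopy equivalent to it.
\end{enumerate}

\subsection{Coverings of discs}

\begin{definition}
A locally compact space $Z$ is \emph{negligible} if $H^*_c(Z)=0$.
\end{definition}

An open disc is negligible, with any coefficients, since its one-point compactification is a tree. By the Leray spectral sequence, a space that maps to a locally compact space with negligible fibers is negligible. In particular, open polydiscs of positive dimension are negligible. For the morphisms below, the topological fibers are quotients of the geometric fibers by profinite groups, so it suffices to check geometric fibers. If $Z$ is negligible and $A\subset Z$ is closed, then the boundary map is an isomorphism
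\begin{equation}\label{eq:bdry}
H^i_c(A)\simeq H^{i+1}_c(Z\setminus A).
\end{equation}

\begin{lemma}\label{lem:disc}
Let $W$ be a $\Q_p^m$-torsor over the open unit disc, or its perfection, over a complete algebraically closed non-archimedean field of characteristic $p$. Then $W$ is negligible.
\end{lemma}

\begin{proof}
Perfection changes neither the topological space nor the \'etale covers. Since $H_c^*(W)=\varinjlim H^*_c(W/p^n\Z_p^m)$, we may replace $\Q_p^m$ by $(\Q_p/\Z_p)^m$. Over a closed subdisc $E$, the torsor is then a disjoint union of connected finite \'etale Galois covers $W'\to E$ whose groups are abelian $p$-groups.

We claim that such a $W'$ has only one point over the Gauss point $\zeta$ of $E$. Otherwise the decomposition group lies in a subgroup of index $p$. This gives a connected cover $y^p-y=f(T)$ of $E$ that splits at $\zeta$, where $T$ is a coordinate on $E$. After changing $f$ by a term $h^p-h$, we may assume that $f$ is a nonzero polynomial whose exponents are prime to $p$ and whose nonzero coefficients have absolute value at least $1$. If $|f(\zeta)|>1$, splitting at $\zeta$ makes the reduction of a scalar multiple of $f$ a nonzero $p$-th power. If $|f(\zeta)|=1$, it makes the reduction of $f$ equal to $h^p-h$ for a rational function $h$. Both are impossible, because the degree is prime to $p$.

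Next, $W'$ contains no loop. Suppose it does, and choose a point $y$ on the loop whose image $x\in E$ has minimal diameter. Finite morphisms are piecewise monomial on intervals, so both arcs leaving $y$ initially map onto the path from $x$ towards $\zeta$. Let $E'$ be a closed disc whose Gauss point lies on this path, close to $x$. Then one component of the preimage of $E'$ has two points over that Gauss point. This contradicts the claim for $E'$.

Thus $W'$ is contractible, and the complement of the point over $\zeta$ is negligible. The preimage of a maximal open disc in $E$ is open and closed in this complement, so it is negligible too. The lemma follows by taking the increasing union over $E$.
\end{proof}

\subsection{The good reduction locus}

Let $X_H^\circ\subset X_H^{\an}$ be the compact domain on which the universal abelian variety has good reduction.

\begin{lemma}\label{lem:boundary}
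Let $H$ be the product of an open subgroup at $p$ and a principal level $N\geq3$ away from $p$. For every local system $\mathcal L$ of abelian groups on $\overline X_H^{\an}$, restriction gives an isomorphism $H^*(\overline X_H^{\an},\mathcal L)\simeq H^*(X_H^\circ,\mathcal L)$.
\end{lemma}

\begin{proof}
By \cite{La17} and \cite[Proposition 2.2]{LS18}, $\overline X_H$ has a proper model over $\cO_C$ with a stratified boundary, and $X_H^\circ$ is the set of points that do not reduce to the boundary. The completion along a boundary stratum is the completion of a relative affine torus embedding along its closed stratum. The cones are smooth, so Zariski locally the tube of the stratum is fibered in open polydiscs of positive dimension. These are simply connected, and negligible with any coefficients. Hence $H_c^*(\overline X_H^{\an}\setminus X_H^\circ,\mathcal L)=0$.
\end{proof}

\section{The tower of Siegel modular varieties}\label{sec:tower}

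In this section we prove that the reduced cohomology of the tower at $p$ is a multiple of $\St$. Sections \ref{sec:RZ} to \ref{sec:rep} treat the supersingular Rapoport--Zink tower, and Section \ref{sec:global} passes to the Siegel varieties.

\subsection{The Rapoport--Zink tower}\label{sec:RZ}

For a vector bundle $\cV$ on the Fargues--Fontaine curve, let $\BC(\cV)$ be its sheaf of global sections on perfectoid spaces over $k$. We use the following facts from \cite[Chapter II]{FS}. We have $\BC(\cO)=\Q_p$, and $H^1(\cO)$ vanishes pro-\'etale locally. Semistability is an open condition. Over a geometric point, if the slopes of $\cV$ lie in $[0,1]$, then $\BC(\cV)$ is the product of some $\Q_p^m$ with a perfectoid open polydisc of dimension $\deg\cV$. Finally, $x\mapsto\log[1+x]$ identifies $\Spd k[[x^{1/p^\infty}]]$ with $\BC(\cO(1))$.

Let $\cE=\cO(1/2)^{g}$ be the bundle attached to a principally polarized supersingular $p$-divisible group. It has a perfect alternating pairing with values in $\cO(1)$, with automorphism group $J$. Our roots of unity define $\varepsilon\in\cO_{C^\flat}$ and a section $t=\log[\varepsilon]$ of $\cO(1)$, with a single zero $\infty$.

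\begin{definition}
Let $M$ be the diamond over $C^\flat$ that parametrizes tuples of sections $a=(a_1,\dots,a_g)$ and $b=(b_1,\dots,b_g)$ of $\cE$ with
\[
\langle a_i,a_j\rangle=\langle b_i,b_j\rangle=0,\qquad\langle a_i,b_j\rangle=\delta_{ij}t.
\]
\end{definition}

Such a tuple is a symplectic modification $\cO^{2g}\to\cE$ at $\infty$ whose cokernel is killed by $t$. By \cite{SW13} and \cite[Lecture 24]{SW20}, $M$ is the part of the infinite level supersingular Rapoport--Zink space with fixed Weil pairing. It carries an action of $G\times J$, and $H_c^i(M)$ is a smooth $G$-representation.

\begin{theorem}\label{thm:local}
For every $i$, the $G$-representation $H_c^i(M)$ is a multiple of $\St$.
\end{theorem}

Let $P=L\ltimes U_P$ be the Siegel parabolic that preserves the $\Q_p$-span of $a$. Here $L=\GL_g(\Q_p)$, and $U_P$ is the group of symmetric matrices $m$, acting by $b\mapsto b+am$.

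We need one more symmetry. The field $C^\flat$ is the completed algebraic closure of $k((\varepsilon-1))$, so it has a continuous $k$-automorphism $\varphi$ with $\varphi(\varepsilon)=\varepsilon^p$. Precomposing the structure map from $C^\flat$ with $\varphi$ multiplies $t$ by $p$. Together with $(a,b)\mapsto(a,pb)$, this defines an automorphism $\theta$ of $M$ over $k$. It normalizes $G$, on which it acts as conjugation by an element of $\mathrm{GSp}_{2g}(\Q_p)$.

\subsection{Restriction to the Siegel parabolic}

Let $M'\subset M$ be the open subspace where $a:\cO^g\to\cE$ is a subbundle.

\begin{lemma}\label{lem:bigcell}
The space $M\setminus M'$ is negligible. Hence $H_c^*(M')\simeq H^*_c(M)$.
\end{lemma}

\begin{proof}
We show that the geometric fibers of $(a,b)\mapsto a$ on $M\setminus M'$ are negligible. Fix a point $(a,b^0)$ in such a fiber. Away from $\infty$, it is a basis of $\cE$. The other points of the fiber are the $(a,b^0+am)$, where $m$ is a symmetric matrix with at most a simple pole at $\infty$ such that $am$ is regular. These matrices are the sections of a bundle $\mathcal N$ with
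\[
\cO^d\simeq\Sym_g(\cO)\subset\mathcal N\subset\Sym_g(\cO(\infty))\simeq\cO(1)^d.
\]
Here $\Sym_g$ denotes symmetric $g\times g$ matrices. The slopes of $\mathcal N$ therefore lie in $[0,1]$. Since $a$ is not a subbundle, there is a primitive vector $\xi$ over the local ring at $\infty$ such that $a\xi$ vanishes at $\infty$. Dividing $\xi\xi^{T}$ by a uniformizer gives a local section of $\mathcal N$ with a pole. Thus $\deg\mathcal N>0$, and the fiber $\BC(\mathcal N)$ is negligible.
\end{proof}

Let $Y$ be the sheaf over $k$ of tuples $a$ that define a Lagrangian subbundle $\cO^g\subset\cE$. Put $F=k((z^{1/p^\infty}))$, and write $Z_F=Z\times_k\Spd F$. Then $Y_F$ is locally closed in a perfectoid open polydisc, and $L$ acts on it.

\begin{proposition}\label{prop:siegel}
There is a $P$-equivariant isomorphism
\[
H_c^i(M)\simeq\ind_L^PH^i_c(Y_F)=C_c^\infty(U_P)\otimes H_c^i(Y_F).
\]
The automorphism $\theta$ acts on the right-hand side only through multiplication by $p$ on $U_P$.
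\end{proposition}

\begin{proof}
Let $a$ be a point of $Y$. Locally on the curve, choose a Lagrangian complement to its span. This gives local sections $b^0_j$ of $\cE(-1)$ with $\langle a_i,b^0_j\rangle=\delta_{ij}$ and $\langle b^0_i,b^0_j\rangle=0$. The pairs $(c,\,cb^0+am)$ with $c\in\cO(1)$ and $m\in\Sym_g(\cO)$ form a subbundle $\mathcal F\subset\cO(1)\oplus\cE^g$ that does not depend on $b^0$. It sits in an exact sequence
\[
0\to\Sym_g(\cO)\to\mathcal F\to\cO(1)\to0.
\]
Hence $\BC(\mathcal F)$ is a $U_P$-torsor over $Y\times\BC(\cO(1))$. Let $\mathcal Z$ be its pullback along $t:\Spd\cO_{C^\flat}\to\BC(\cO(1))$. The open part of $\mathcal Z$ over $\Spd C^\flat$ is $M'$. Its closed complement, where $t=0$, is $\{b=am\}=P\times^LY$. The automorphism $\theta$ extends to $\mathcal Z$, and acts on the closed part by $m\mapsto pm$.

The ring $\cO_{C^\flat}$ is the completed union of finite extensions $k[[x_n^{1/p^\infty}]]$ of $k[[x^{1/p^\infty}]]$. A geometric fiber of $\mathcal Z_F\to Y_F$ is therefore an inverse limit, along finite maps, of $U_P$-torsors over perfectoid open discs. By Lemma \ref{lem:disc}, $\mathcal Z_F$ is negligible. So \eqref{eq:bdry} gives
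\[
\ind_L^PH^i_c(Y_F)\simeq H_c^{i+1}(M'_F).
\]
On the other hand, $M'\times_k\Spd k[[z^{1/p^\infty}]]$ is the perfectoid open unit disc over $M'$. It is negligible, and the complement of its zero section is $M'_F$. Thus $H_c^{i+1}(M_F')\simeq H^i_c(M')$, again by \eqref{eq:bdry}. All these maps commute with $P$ and $\theta$, and we conclude by Lemma \ref{lem:bigcell}.
\end{proof}

\subsection{Restriction to the mirabolic parabolic}

Let $Q=L'\ltimes U_Q\subset L$ be the parabolic that preserves the span of $a_1,\dots,a_{g-1}$. Here $L'=\GL_{g-1}\times\GL_1$ and $U_Q=\Q_p^{g-1}$.

\begin{proposition}\label{prop:mirabolic}
We have $H^i_c(Y_F)\simeq\ind_{L'}^Q\sigma'$ as $Q$-representations, for a smooth representation $\sigma'$ of $L'$ on which $\GL_1$ acts trivially.
\end{proposition}

\begin{proof}
Let $Y'$ parametrize the tuples $(a_1,\dots,a_{g-1})$ that define an isotropic subbundle $\mathcal S\simeq\cO^{g-1}$ of $\cE$. The bundle $\cV=\mathcal S^\perp/\mathcal S$ has rank $2$ and degree $1$, and $\BC(\mathcal S^\perp)\to\BC(\cV)$ is a $U_Q$-torsor. The fiber of $Y\to Y'$ consists of the sections $a_g$ of $\mathcal S^\perp$ whose image in $\cV$ vanishes nowhere. At a geometric point there are three cases.
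\begin{itemize}
\item If $\cV=\cO(n)\oplus\cO(1-n)$ with $n\geq2$, the fiber is empty.
\item If $\cV=\cO\oplus\cO(1)$, the fiber is a $U_Q$-torsor over $\Q_p^\times\times\BC(\cO(1))$. It is negligible by Lemma \ref{lem:disc}.
\item If $\cV=\cO(1/2)$, every nonzero section of $\cV$ vanishes nowhere.
\end{itemize}
We may thus replace $Y$ by its restriction to the open locus $Y''\subset Y'$ where the third case holds. Over $Y''_F$, the total space of $\BC(\mathcal S^\perp)$ is negligible by Lemma \ref{lem:disc}, since $\BC(\cO(1/2))$ is a disc. The complement of $Y$ in it is $\BC(\mathcal S)=Q\times^{L'}Y''$. By \eqref{eq:bdry} we can take $\sigma'=H_c^{i-1}(Y''_F)$. The group $\GL_1$ only rescales $a_g$, so it acts trivially on $Y''$.
\end{proof}

\subsection{Recognizing the Steinberg representation}\label{sec:rep}

In this subsection we extend scalars to $\C$. We use the Bernstein decomposition \cite[Chapter VI]{Re10}. Recall that a nonzero representation in the component of a cuspidal pair $(M_0,\rho)$ has a nonzero Jacquet module in the component of $\rho$, for every parabolic with Levi $M_0$. We call the component of the unramified principal series the \emph{principal block}. Taking Iwahori invariants identifies it with the category of modules over the Iwahori--Hecke algebra \cite{Bo76}, and Jacquet functors correspond to restriction. The generators $T_s$ of this algebra satisfy $(T_s-p)(T_s+1)=0$.

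The representation $\St$ of $G$ corresponds to the character with $T_s=-1$ for all affine simple reflections $s$. As each $T_s$ is semisimple, we obtain:
\begin{equation}\label{eq:iso}
\parbox{0.8\textwidth}{a smooth $G$-representation whose irreducible subquotients are all isomorphic to $\St$ is a multiple of $\St$.}
\end{equation}

Let $U=\Q_p^m$ with $m\geq1$, and let $\vartheta$ act on $U$ as multiplication by $p^{\pm1}$. Call a representation of $U\rtimes\vartheta^{\Z}$ \emph{free} if it has the form $C_c^\infty(U)\otimes A$, with $U$ acting trivially and $\vartheta$ by a scalar on $A$.

\begin{lemma}\label{lem:free}
A free representation has no nonzero $U$-fixed vector. It has no nonzero quotient whose $U$-coinvariants vanish.
\end{lemma}

\begin{proof}
The first statement is clear. Consider a quotient without coinvariants, and let $v\in A$. The image of $1_{\Z_p^m}\otimes v$ is killed by averaging over some lattice $U_0\supset\Z_p^m$. So $1_{U_0}\otimes v$ maps to zero. The translates of this vector under $U\rtimes\vartheta^\Z$ span $C_c^\infty(U)\otimes v$.
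\end{proof}

\begin{lemma}\label{lem:GL}
Let $\sigma$ be a smooth representation of $L$ with $\sigma|_Q\simeq\ind_{L'}^Q\sigma'$, where $\GL_1$ acts trivially on $\sigma'$. Then $\sigma$ is a multiple of the Steinberg representation of $L$.
\end{lemma}

\begin{proof}
For $2\leq m\leq g$, let $\sigma_m$ be the Jacquet module of $\sigma$ for the standard parabolic of type $(g-m,m)$, viewed as a representation of $\GL_m$. Let $U_m=\Q_p^{m-1}$ be the unipotent radical of type $(m-1,1)$ in $\GL_m$. Taking coinvariants in $C_c^\infty(U_Q)\otimes\sigma'$ integrates out the first $g-m$ coordinates of $U_Q$, and replaces $\sigma'$ by a Jacquet module. Hence $\sigma_m$ is free over $U_m$, with $\vartheta=p\in\GL_1$. By Lemma \ref{lem:free}, its cuspidal summand is zero.

Any block of a cuspidal support can be put in the last position. So no component of $\sigma$ has a block of size $m\geq2$. The group $\GL_1$ acts on $\sigma_{U_Q}$ by $\delta_Q$, which is unramified. So, for the same reason, no component involves a ramified character. Thus $\sigma$ lies in the principal block.

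Consider the Iwahori invariants of $\sigma$, with Bernstein generators $T_1,\dots,T_{g-1}$ and $X_1,\dots,X_g$. The element $X_g$ acts by a scalar. The Hecke algebra of the last $\GL_2$ is generated by $X_g^{\pm1}$ and the semisimple element $T_{g-1}$, so it acts through a direct sum of characters. A character with $T_{g-1}=p$ would give a one-dimensional subrepresentation of $\sigma_2$, which Lemma \ref{lem:free} excludes. Hence $T_{g-1}=-1$.

The braid relations now give $T_i=-1$ for all $i$, and then all $X_i$ act by scalars. So $\sigma$ is a multiple of an unramified twist of the Steinberg representation. The twist is trivial because $\GL_1$ acts on $\sigma_{U_Q}$ by $\delta_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $V=H_c^i(M)$ and $\sigma=H^i_c(Y_F)$. By Proposition \ref{prop:mirabolic} and Lemma \ref{lem:GL}, $\sigma$ is a multiple of the Steinberg representation of $L$. By Proposition \ref{prop:siegel}, $V$ is free over $U_P\rtimes\theta^\Z$, and $V_{U_P}=\sigma\otimes\delta_P$.

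Write $V=V_0\oplus V_1$, where $V_0$ is the part in the principal block. Both summands are stable under $\theta$. Since $V_{U_P}$ lies in the principal block of $L$, we have $(V_1)_{U_P}=0$. Thus $V_1=0$ by Lemma \ref{lem:free}.

The Jacquet module of $V$ with respect to $B$ is a multiple of $\delta_B$. Every irreducible subquotient of $V$ therefore embeds in $\mathrm{Ind}_B^G\delta_B$, whose only irreducible subrepresentation is $\St$. We conclude by \eqref{eq:iso}.
\end{proof}

\subsection{The global tower}\label{sec:global}

Fix $N\geq3$ prime to $p$. Let $X_\infty^\circ$ be the inverse limit of the good reduction loci of principal level $Np^n$. It is a compact space with an action of $G\times\Sp_{2g}(\Z/N)$. Let $\Fl$ be the analytic Lagrangian Grassmannian, and let $\pi:X^\circ_\infty\to\Fl$ be the $G$-equivariant Hodge--Tate period map. We recall its structure from \cite[Theorem 6.30]{RZ96}, \cite[Sections 4.2--4.4]{CS17} and \cite{Zh23}.
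\begin{enumerate}
\item The supersingular locus is the preimage of an open subset $\Fl^{ss}=M/J$. It equals $\Gamma(N)\bs M$, and $\Gamma(N)$ acts freely and properly discontinuously on $M$.
\item Any other geometric fiber, over a field $C'$, has the same Berkovich space as $\mathrm{Ig}\times_k\operatorname{Spa}C'^\flat$. Here $\mathrm{Ig}$ is the perfect Igusa variety of a non-supersingular central leaf, which parametrizes trivializations of the $p$-divisible group preserving the polarization.
\end{enumerate}
Chai and Oort \cite{CO11} proved that a non-supersingular leaf is irreducible and has maximal $p$-adic monodromy. Hence $\mathrm{Ig}$ is an inverse limit of perfections of smooth connected varieties.

\begin{theorem}\label{thm:tower}
For every $i$, the $G$-representation $\tilde H^i(X^\circ_\infty)$ is a multiple of $\St$.
\end{theorem}

\begin{proof}
By (E3), the geometric fibers in (2) are inverse limits of compact contractible spaces. Thus the fibers of $\pi$ outside $\Fl^{ss}$ are $\Q$-acyclic. Since $\Fl$ is contractible, proper base change gives a long exact sequence
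\[
\cdots\to H_c^i(\Fl^{ss})\xrightarrow{\pi^*}H_c^i(\Gamma(N)\bs M)\to\tilde H^i(X_\infty^\circ)\to H_c^{i+1}(\Fl^{ss})\to\cdots.
\]
Over $\Fl^{ss}$ the map $\pi$ is proper with profinite fibers. Averaging functions on $M$ over the compact space $\Gamma(N)\bs J$ gives a retraction $\pi_*\Q\to\Q$. Hence $\pi^*$ is injective, and $\tilde H^i(X_\infty^\circ)$ is a quotient of $H^i_c(\Gamma(N)\bs M)$.

The group $\Gamma(N)$ has the finite classifying space $\Delta(N)$. So there is a $G$-equivariant spectral sequence
\[
H_j(\Gamma(N),H^i_c(M))\Rightarrow H_c^{i-j}(\Gamma(N)\bs M).
\]
The result follows from Theorem \ref{thm:local} and \eqref{eq:iso}.
\end{proof}

\section{Explicit homotopy types at Iwahori level}\label{sec:iwahori}

We now compute the Iwahori invariants of the tower. We first show that the local model is locally a cone. From this we deduce that the Berkovich space is equivalent to a finite poset, which we then identify.

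\subsection{Conical charts of the local model}\label{sec:charts}

Put $u=v^{2g}$. Consider the symplectic module $\Z[v^{\pm1}]^{2g}$ with basis $e_1,\dots,e_{2g}$ and $\langle e_j,e_{2g+1-j}\rangle=\pm1$. Set $e_{j+2g}=ue_j$, and let $\Lambda_i$ be the $\Z[v]$-span of the $e_j$ with $j>i$. It is dual to $\Lambda_{-i}$. Let $\MM$ be the $\Z[v]$-scheme of periodic chains of rank $g$ subbundles $\omega_i\subset\Lambda_i$ with $\omega_{-i}=\omega_i^\perp$. Specializing $v$ to a $2g$-th root of $p$ gives the Iwahori local model \cite{dJ93,RZ96}. The fiber at $v=1$ is the Lagrangian Grassmannian.

The fiber $\MM_0$ over $k$ at $v=0$ is a union of affine Schubert cells $C_w$, indexed by the admissible set $\Adm$. Their closures are normal, and they are ordered by the Bruhat order; see \cite[Section 2]{GY12}. We view the affine Weyl group $W_a$ as the group of bijections $x$ of $\Z$ with $x(j+2g)=x(j)+2g$ and $x(1-j)=1-x(j)$. The simple reflection $s_i$, for $0\leq i\leq g$, exchanges $i$ and $i+1$. Put $\tau(j)=j+g$. By \cite{KR00},
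\begin{equation}\label{eq:adm}
\Adm=\{w\in W_a\tau:\ j\leq w(j)\leq j+2g\text{ for all }j\}.
\end{equation}
The base point of $C_w$ has $\omega_i$ spanned by the $e_j$ with $j$ in
\[
I_i=\{j:\ i<j\leq i+2g,\ w^{-1}(j)>i\}.
\]
Let $\MM_w\subset\MM$ be the affine open subscheme on which each $\omega_i$ projects isomorphically onto this span. By a \emph{cone} we mean the spectrum of a finitely generated graded $\Z[v]$-algebra in nonnegative degrees, with $\deg v=1$ and with $\Z$ in degree zero.

\begin{lemma}\label{lem:cone}
The scheme $\MM_w$ is a cone, and it meets $C_{w'}$ if and only if $w'\geq w$. There are a cone $S$ and an isomorphism $\A^{\ell(w)}\times S\simeq\MM_w$ over $\Z[v]$ such that:
\begin{enumerate}
\item the strata $C_{w'}\cap\MM_w$ are pulled back from $S$, and $C_w$ is the preimage of the vertex of $S\otimes k$;
\item the fiber $S_1$ of $S$ at $v=1$ has contractible analytification over $C$.
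\end{enumerate}
\end{lemma}

\begin{proof}
Give $e_j$ the degree $w^{-1}(j)$. This is compatible with $\deg u=2g$, and makes the pairing homogeneous. On $\MM_w$, the bundle $\omega_i$ has a basis $e_j+\sum_{l\notin I_i}a^{i}_{jl}e_l$ with $j\in I_i$. The coordinate $a^i_{jl}$ has degree $w^{-1}(j)-w^{-1}(l)>0$, and the equations of $\MM_w$ are homogeneous. So $\MM_w$ is a cone. On $\MM_0$, the corresponding $\mathbb G_m$-action is through the torus and loop rotation, and thus preserves the cells. This gives the statement about $C_{w'}$.

Up to periodicity and duality, there are $\ell=\ell(w)$ pairs $j<l$ with $w^{-1}(j)>w^{-1}(l)$. Each gives an affine root subgroup $e_j\mapsto e_j+ce_l$. It preserves all $\Lambda_i$, so it acts on $\MM$, and the action is homogeneous if $\deg c=w^{-1}(j)-w^{-1}(l)$. Let $\gamma(c)$, for $c\in\A^\ell$, be the product of these subgroups in a fixed order. Its orbit through the base point is $C_w$. By homogeneity, $\gamma(c)^{\pm1}$ preserves $\MM_w$.

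To the pair $(j,l)$ attach the coordinate $a^i_{jl}$ with $i=w^{-1}(l)$. It is defined, because \eqref{eq:adm} gives $i<j<l\leq i+2g$. These coordinates define a map $f:\MM_w\to\A^\ell$, and $c\mapsto f(\gamma(c)w)$ has the identity as its linear part. The endomorphism
\[
(c,x)\mapsto(f(\gamma(c)^{-1}x),x)
\]
of the cone $\A^\ell\times\MM_w$ therefore has invertible differential at the vertex. By the graded Nakayama lemma it is an automorphism. Taking the preimage of $0\times\MM_w$ shows that $(c,s)\mapsto\gamma(c)s$ is an isomorphism $\A^\ell\times S\to\MM_w$, where $S=f^{-1}(0)$. This proves (1).

The fiber of $\MM_w$ at $v=1$ is an open subset $\Omega$ of the big cell $\A^d$, defined by the nonvanishing of certain Pl\"ucker coordinates. These are minors of the generic symmetric matrix, so $\Omega$ is nonempty. For $x\in(\A^d)^{\an}$, let $x_s$ be the Gauss point of the polydisc of radius $s$ around $x$. Then $|h(x_s)|\geq|h(x)|$ for every polynomial $h$, so this flow preserves $\Omega^{\an}$. Running it until time $\max(1,\|x\|)$ moves $\Omega^{\an}$ into a ray. Thus $\Omega^{\an}$ is contractible, and so is its retract $S_1^{\an}$.
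\end{proof}

\subsection{Tubes and posets of strata}

We work over two kinds of base $(R,A)$, where $A$ is a subset of the punctured open unit disc:
\begin{itemize}
\item $R=\cO_C[v]$, and $A=\{a\leq|v|\leq b\}$ with $0<a\leq b<1$;
\item $R=\cO_C[v]/(v-c)$, and $A=\{c\}$ with $0<|c|<1$.
\end{itemize}
Let $\cU$ be a quasi-projective $R$-scheme, with special fiber $\cU_0=\cU\otimes_Rk$. For an open subset $W\subset\cU_0$, the \emph{tube} $\tube W=\tube W_A$ consists of the points $x$ in the generic fiber of the $p$-adic completion of $\cU$ that satisfy $v(x)\in A$ and reduce into $W$. It is compact.

Now assume that $\cU$ is smooth over $\MM_R$. Let $\cP(W)$ be the set of connected components of the preimages in $W$ of the cells $C_w$, ordered by inclusion of closures. A component over $C_w$ has \emph{type} $w$. Since Schubert varieties are normal, a component $Z$ of type $w$ lies in the closure of exactly one component of each type $w'\geq w$, and it meets no other closures. Hence the union $W_{\geq Z}$ of the components $Z'\geq Z$ is open, and its poset is $\Adm_{\geq w}$.

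\begin{lemma}\label{lem:nerve}
Suppose that $\tube{W_{\geq Z}}$ has trivial shape for all $Z\in\cP(W)$. Then there are equivalences $\tube W\leftarrow\hat W\to|\cP(W)|$, which are functorial in $W$ and $A$.
\end{lemma}

\begin{proof}
Let $\hat W\subset\tube W\times|\cP(W)|$ be the union of the sets $\tube{W_{\geq Z_m}}\times[Z_0,\dots,Z_m]$, over all chains $Z_0<\dots<Z_m$. The fibers over $|\cP(W)|$ are the tubes $\tube{W_{\geq Z}}$. The fiber over a point that reduces into $Z$ is the cone $|\cP(W)_{\leq Z}|$. Now apply (E1).
\end{proof}

\begin{proposition}\label{prop:tubes}
The hypothesis of Lemma \ref{lem:nerve} holds for every base, every $\cU$ smooth over $\MM_R$, and every open $W\subset\cU_0$.
\end{proposition}

\begin{proof}
We use descending induction on the type $w$ of $Z$, for all bases at once. The induction hypothesis and Lemma \ref{lem:nerve} give the following.
\begin{itemize}
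\item[$(*)$] Consider open sets whose strata all have type $>w$. A map between them over $\MM$, or an enlargement of $A$, induces an equivalence of tubes if it induces an isomorphism of posets.
\end{itemize}
Let $S$ be the cone from Lemma \ref{lem:cone}. Write $S_0$ for its special fiber and $S_0^*$ for the complement of the vertex. By (E1), the tube of $S_0^*$ is equivalent to that of $\A^{\ell(w)}\times S_0^*$. The latter set is open in $\MM_0$ and has poset $\Adm_{>w}$.

\smallskip
\emph{Step 1: the tube $\tube{S_0}$ has trivial shape.} Choose homogeneous generators $f_i$ of positive degree for the ring of $S$, including $v$, and put $\rho=\max|f_i|^{1/\deg f_i}$. Then $\tube{S_0}$ is given by $\rho\leq1$, and $\tube{S_0^*}$ by $\rho=1$, both with $v\in A$. The group action identifies $\mathbb G_m\times S_1$ with $\{v\neq0\}\subset S_C$, and we have
\[
v(\lambda y)=\lambda,\qquad\rho(\lambda y)=|\lambda|\rho(y).
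\]
Define compact subsets of $S_1^{\an}$ by $\Phi_{[s,s']}=\{s\leq\rho\leq s'\}$ and $\Phi_{s}=\{\rho\leq s\}$. If $A$ is an annulus, projection to $S_1^{\an}$ gives surjections
\[
\tube{S_0^*}_A\to\Phi_{[1/b,1/a]},\qquad\tube{S_0}_A\to\Phi_{1/a}.
\]
Their fibers are closed annuli, possibly with equal radii, so both maps are equivalences. If $A=\{c\}$, then $\tube{S_0}_A=\Phi_{1/|c|}$.

Let $1<s\leq s'$. Applying $(*)$ to an inclusion of annuli shows that $\Phi_{[s,s]}\to\Phi_{[s,s']}$ is an equivalence. By (E2), so is $\Phi_s\to\Phi_{s'}$. The $\Phi_s$ exhaust $S_1^{\an}$. Thus $\Map(S_1^{\an},T)$ is the limit of a tower of fibrations between the spaces $\Map(\Phi_s,T)$, all of which are weak equivalences. Since $S_1^{\an}$ is contractible, each $\Phi_s$ with $s>1$ has trivial shape. This proves Step 1.

\smallskip
\emph{Step 2: the general case.} We may assume that $W=W_{\geq Z}$. Let $W'\subset W$ be the preimage of $\MM_w$; it contains $Z$. By $(*)$, the inclusion $\tube{W'\setminus Z}\to\tube{W\setminus Z}$ is an equivalence. By (E2), so is $\tube{W'}\to\tube W$.

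The smooth projection $\MM_w\to S$ gives a map $\tube{W'}\to\tube{S_0}$. Its fibers are generic fibers of smooth formal schemes, so their connected components are contractible by (E3). Over a point that reduces to the vertex, the special fiber is a base change of $Z$. The fiber is then nonempty and connected.

Let $\Pi$ be the space obtained from $\tube{W'}$ by collapsing each connected component of each fiber to a point. This is the monotone--light factorization. So $\Pi$ is compact and metrizable, and $\dim\Pi\leq\dim\tube{S_0}$ by Hurewicz's theorem. Let $\Pi^*\subset\Pi$ be the preimage of $\tube{S_0^*}$. By (E1), the maps $\tube{W'}\to\Pi$ and $\tube{W'\setminus Z}\to\Pi^*$ are equivalences. By $(*)$, the map $\tube{W'\setminus Z}\to\tube{S_0^*}$ is an equivalence. Hence $\Pi^*\to\tube{S_0^*}$ is one as well.

Finally, $\Pi\to\tube{S_0}$ is bijective outside $\tube{S_0^*}$. Thus $\tube{S_0}=\Pi\cup_{\Pi^*}\tube{S_0^*}$, and $\Pi\to\tube{S_0}$ is an equivalence by (E2). We conclude by Step 1.
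\end{proof}

\subsection{The poset of Kottwitz--Rapoport strata}

Let $H$ be as in Theorem \ref{thm:B}, and let $\mathcal A$ be the Iwahori model of $X_H$ over $\cO_C$. The generic fiber of its completion is $X_H^\circ$. The local model diagram \cite{dJ93,RZ96} provides a torsor $\cU\to\mathcal A$ under a smooth group scheme with connected fibers, together with a smooth map from $\cU$ to the local model. So $\cP(\cU_0)$ is the poset $\cP$ of connected components of the Kottwitz--Rapoport strata of $\mathcal A$. By (E1), (E3), Lemma \ref{lem:nerve} and Proposition \ref{prop:tubes}, we obtain a chain of $\Sp_{2g}(\Z/N)$-equivariant equivalences
\begin{equation}\label{eq:poset}
X_H^\circ\simeq|\cP|.
\end{equation}

We recall the structure of $\cP$. Let $\mathcal R$ be the set of the $r+1$ orbits $\{s_i,s_{g-i}\}$ of $\tau$ on the simple reflections. These orbits are the simple affine reflections of $J$. The \emph{type} of a facet of $\mathcal B$ is the proper subset of $\mathcal R$ that defines its parahoric subgroup, so chambers have type $\emptyset$. For $w\in\Adm$, let $s(w)\subset\mathcal R$ be the set of orbits that meet the support of $w\tau^{-1}$.

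If $s(w)=\mathcal R$, the stratum of $w$ is connected \cite[Theorem 1.5]{GY12}. Otherwise it is supersingular. By uniformization it is then a disjoint union of irreducible Deligne--Lusztig varieties, one for each cell of $\Delta(N)$ of type $s(w)$; see \cite[Section 6]{GY10}, \cite[Section 2.2]{GH15} and \cite[Theorem 6.30]{RZ96}. The closure relations come from inclusions of parahoric cosets. Thus $\cP$ consists of
\begin{itemize}
\item the elements $w$ with $s(w)=\mathcal R$, and
\item the pairs $(w,E)$, where $E$ is a cell of $\Delta(N)$ of type $s(w)$.
\end{itemize}
We have $(w,E)\leq(w',E')$ if and only if $w\leq w'$ and $E'$ is a face of $E$. All other relations are given by the Bruhat order alone.

For $K\subset\mathcal R$, put $D_K=|\{w\in\Adm:s(w)\supset K\}|$.

\begin{lemma}\label{lem:mirrors}
The complex $D_K$ is $\Z$-acyclic for $K\neq\mathcal R$. The complex $D_{\mathcal R}$ has the integral homology of $S^{d-r-1}$.
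\end{lemma}

\begin{proof}
The complex $D_\emptyset$ is a cone with apex $\tau$. By \cite[Theorem 2.2]{HeL15}, $\Adm$ is opposite to the poset of totally nonnegative cells of the Lagrangian Grassmannian. By \cite{Wi07}, this is the face poset of a regular CW ball of dimension $d$. Hence $|\Adm\setminus\{\tau\}|$ is a sphere $S^{d-1}$. It is the union of the $D_{\{o\}}$ for $o\in\mathcal R$.

Let $K$ be a nonempty proper subset of $\mathcal R$. Let $W'\subset W_a$ be the parabolic subgroup generated by the orbits outside $K$. It is finite and nontrivial. If $\{s_i,s_{g-i}\}\in K$, then every $x\in W'$ preserves the intervals $(i+ng,\,i+(n+1)g]$. So $|x(j)-j|<g$, and $W'\tau\subset\Adm$ by \eqref{eq:adm}.

The union $\bigcup_{o\in K}D_{\{o\}}$ is the full subcomplex of our sphere on the vertices outside $W'\tau$. It is therefore a deformation retract of the complement of $|W'\tau\setminus\{\tau\}|$. This last complex is a cone, because $W'$ has a longest element. By Alexander duality, $\bigcup_{o\in K}D_{\{o\}}$ is acyclic.

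We thus have $r+1$ subcomplexes that cover $S^{d-1}$, all of whose nonempty proper subfamilies have acyclic union. By Mayer--Vietoris, the intersections of these subfamilies are acyclic, and $\tilde H_j(D_{\mathcal R},\Z)=\tilde H_{j+r}(S^{d-1},\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Consider the poset formed by the cells of $\Delta(N)$, ordered by reverse inclusion, with the poset $\{w:s(w)=\mathcal R\}$ placed above them. Its order complex is the join $\Delta(N)*D_{\mathcal R}$. Sending $(w,E)$ to $E$ and $w$ to $w$ defines a map
\[
f:|\cP|\to\Delta(N)*D_{\mathcal R}.
\]
The preimage of the set of elements $\geq E$ is $D_K$, where $K$ is the type of $E$. The preimage of the set of elements $\geq w$ is a cone. By Lemma \ref{lem:mirrors} and Quillen's fiber lemma \cite{Qu78}, $f$ is an isomorphism on integral homology.

Since $g\geq2$, we have $d-r-1\geq1$. So all the $D_K$ are connected, and the join is simply connected. The complex $|\cP|$ is a union of copies of the cone $D_\emptyset$, one for each chamber of $\Delta(N)$. Each copy meets any nonempty union of other copies in a union of complexes $D_K$. These all contain $D_{\mathcal R}$, so the intersection is connected. By van Kampen's theorem $|\cP|$ is simply connected, and $f$ is a homotopy equivalence.

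The suspension of the connected homology sphere $D_{\mathcal R}$ is homotopy equivalent to $S^{d-r}$. Hence the join is homotopy equivalent to the $(d-r)$-fold suspension of $\Delta(N)$. By \eqref{eq:poset} and (E4), so is $X_H^\circ$.

It remains to add the boundary. Apply Lemma \ref{lem:boundary} in degree zero to the pushforward of $\Z$ from the universal cover of $\overline X_H^{\an}$. It shows that the preimage of $X_H^\circ$ in this cover is connected. Since $X_H^\circ$ is simply connected, so is $\overline X_H^{\an}$. The lemma with $\mathcal L=\Z$, together with (E4) and Whitehead's theorem, shows that $X_H^\circ\to\overline X_H^{\an}$ is a homotopy equivalence.
\end{proof}

\subsection{Betti numbers}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose $N\geq3$ prime to $p$ such that $H$ contains the principal congruence subgroup of level $Np^n$ for some $n$. Put $V^i=\tilde H^i(X_\infty^\circ)$. Rational cohomology of a quotient by a profinite group is given by invariants. So Lemma \ref{lem:boundary} gives $\tilde H^i(\overline X_H^{\an})=(V^i)^H$.

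Since $\St^I$ is one-dimensional, Theorem \ref{thm:tower} gives
\[
V^i\simeq\St\otimes(V^i)^I
\]
as representations of $G\times\Sp_{2g}(\Z/N)$. The space $(V^i)^I$ is the reduced cohomology of the good reduction locus at Iwahori level. The maps \eqref{eq:poset} and $f$ are equivariant for $\Sp_{2g}(\Z/N)$, which acts trivially on $D_{\mathcal R}$. Hence
\[
(V^i)^I\simeq\tilde H^{i-d+r}(\Delta(N)).
\]
By the vanishing theorem of Garland and Casselman \cite{Ca74}, this is zero unless $i=d$. For $i=d$ it is the space of level $N$ invariants in $\mathcal H$.
\end{proof}

\begin{corollary}\label{cor:betti}
Let $H$ be the product of an open subgroup $H_p\subset\Sp_{2g}(\Z_p)$ and the principal level $N\geq3$ away from $p$. Then the $d$-th Betti number of $\overline X_H^{\an}$ is $h(N)\dim\St^{H_p}$, where
\begin{align*}
h(N)&=\frac{|\Sp_{2g}(\Z/N)|}{2^g}\prod_{i=1}^g|\zeta(1-2i)|\,(p^{2i-1}-1)-(-1)^r,\\
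\dim\St^{H_p}&=\sum_{P'\supset B}(-1)^{\mathrm{rk}(P')}\,|H_p\bs G/P'|.
\end{align*}
The sum runs over the parabolic subgroups containing $B$, including $G$, and $\mathrm{rk}(P')$ is the semisimple rank of a Levi factor.
\end{corollary}

\begin{proof}
By the mass formula for the Euler--Poincar\'e measure \cite[Theorem 9.9]{Gr97},
\[
\chi(\Delta(N))=2^{-g}\,|\Sp_{2g}(\Z/N)|\prod_{i=1}^g\zeta(1-2i)(1-p^{2i-1}).
\]
This number has sign $(-1)^r$, and it equals $1+(-1)^r\dim H^r(\Delta(N))$. So $\dim H^r(\Delta(N))=h(N)$. The second formula comes from the standard resolution of $\St$ by the spaces $C^\infty(G/P')$.
\end{proof}

\begin{corollary}
Let $H$ be as in Theorem \ref{thm:B}. For $g=2,3$, the space $\overline X_H^{\an}$ is homotopy equivalent to a wedge of $h(N)$ spheres of dimension $d$. For $g\geq4$, the group $H_{d-r+1}(\overline X_H^{\an},\Z)$ is finite and nonzero, so the space is not homotopy equivalent to a wedge of spheres.
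\end{corollary}

\begin{proof}
For $g=2,3$, the complex $\Delta(N)$ is a connected graph. For $g\geq4$, the group in question is $\Gamma(N)^{\mathrm{ab}}$. It is finite by \cite{Ca74}, as $r\geq2$. By strong approximation it surjects onto the kernel of $\Sp_{2g}(\Z/N^2)\to\Sp_{2g}(\Z/N)$.
\end{proof}

\begin{example}
Let $g=2$, $p=2$ and $N=3$. The graph $\Delta(3)$ has $72$ vertices and $135$ edges, so $h(3)=64$. At Iwahori level the Berkovich space is a wedge of $64$ three-spheres. At full level $6$ we have $\dim\St^{H_p}=2^4$, and the third Betti number over $\C_2$ is $1024$.
\end{example}

\subsection{Future directions}

Let $\mathcal T$ be the spherical building of $G$, with its compact topology. For $H$ as in Corollary \ref{cor:betti}, our results suggest that $\overline X_H^{\an}$ is homotopy equivalent to the join
\[
(H_p\bs\mathcal T)*S^{d-g-r-1}*\Delta(N).
\]
This is Theorem \ref{thm:B} when $H_p=I$, and it has the rational cohomology given by Theorem \ref{thm:A}. We have not proved it in general. For $g=1$ the sphere is empty, and the join is the complete bipartite graph on $H_p\bs\mathbb P^1(\Q_p)$ and the supersingular points, in agreement with \cite{He24}.

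A second question is to compute the monodromy pairing on $H_d(\overline X_H^{\an},\Z)$. Its cokernel would be the analogue of the component groups studied in \cite{He24}.

\end{document}
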